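# Twisted Weyl law and density theorem for θ-stable cusp forms on quasi-split groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be a pinned automorphism of a quasi-split simply connected group $G$ over a number field, not of outer type $A_{2m}$, and let $H$ be its principal twisted endoscopic group. At any fixed level, we compare the twisted traces of Maass cusp forms on $G$ with the multiplicities on $H$. Outside finitely many spectral walls, the difference has a power saving in total variation. No local component is assumed to be Steinberg or supercuspidal. We deduce a twisted Weyl law, and an automorphic density theorem which does not need twisted traces to be non-negative. We also show that almost all Maass cusp forms on $H$ have cuspidal lifts to $G$. This covers the lift from $F_4$ to $E_6$, and cyclic base change of every degree for every quasi-split simply connected group.

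## 1. Introduction and main theorems

In this paper, we study the distribution of the Maass cusp forms on a quasi-split group which are stable under an automorphism. The level is fixed and the eigenvalue tends to infinity.

We use neither an endoscopic classification nor a $p$-adic local Langlands correspondence. We do use the stabilization of the twisted trace formula [MW16]. Its last hypothesis, the twisted weighted fundamental lemma, is proved in the preprint [HD26].

### 1.1. Overview of the twisted counting problem and our results

Takanashi and Wakatsuki [TW24] proved a twisted limit multiplicity formula for self-dual and conjugate self-dual representations of $\mathrm{GL}_n$ in the level aspect. Their limit is the Plancherel measure of a classical group. They impose a Steinberg or supercuspidal component at one place. Their density theorem needs non-negative twisted traces, which confines it to conjugate self-dual representations of split level.

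In the eigenvalue aspect, the untwisted theory is well developed. Donnelly [Don82] proved the sharp upper bound for cusp forms. Lindenstrauss and Venkatesh [LV07] proved Weyl's law for split adjoint groups; see also [FL21], [Mai22] and [Mül23]. For self-dual forms on $\mathrm{GL}_n$, Kala [Kal14] studied the order of growth using Arthur's classification, and work of Müller and Wakatsuki on a Weyl law is announced in [Wak26].

For general groups, $\theta$-stable cusp forms have been constructed from Lefschetz numbers [BLS96], [BS08], and base change has been obtained under local conditions [Lab99]. For triality, Gan, Shin and Takanashi [GST26] proved that every discrete automorphic representation of an elliptic twisted endoscopic group has a weak lift.

There are two obstacles to a general asymptotic formula. First, the discrete part of the twisted trace formula contains terms induced from Levi subgroups, and the trivial bound for them can far exceed the main term. Second, twisted traces have signs, so a limit formula for test functions does not imply a density theorem. We overcome both by estimating the *total variation* of the twisted spectrum, by induction over twisted Levi subgroups and iterated endoscopic groups.

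### 1.2. Twisted Weyl law and automorphic density theorem

Let $F$ be a number field with adèle ring $\mathbb A$. Let $G\neq1$ be a quasi-split, semisimple, simply connected group over $F$. Let $\theta$ be an $F$-automorphism which preserves an $F$-pinning with maximal torus $T$. We assume:

**(A)** Distinct simple roots in the same $\theta$-orbit are orthogonal.

This excludes only the outer automorphism of a factor of type $A_{2m}$.

Write $\theta$ also for the dual automorphism of the adjoint group $\hat G$, and $W$ for the Weyl group. The groups $\hat H=\hat G^\theta$ and $\hat T_H=\hat T^\theta$ are connected. Let $H$ be the quasi-split simply connected group with ${}^LH=\hat H\rtimes W_F\subset{}^LG$. The basic examples are as follows.

| $G$ | $\theta$ | $H$ |
|---|---|---|
| $\mathrm{SL}_{2m}$ | order 2 | $\mathrm{Spin}_{2m+1}$ |
| $\mathrm{Spin}_{2m+2}$ | order 2 | $\mathrm{Sp}_{2m}$ |
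| $\mathrm{Spin}_8$ | triality | $G_2$ |
| $E_6$ | order 2 | $F_4$ |
| $\mathrm{Res}_{E/F}H_E$, with $E/F$ cyclic | generator of $\mathrm{Gal}(E/F)$ | $H$ |

Let $K_\infty\subset G(F_\infty)$ and $K'\subset H(F_\infty)$ be the maximal compact subgroups attached to the pinnings, and set
$$d=\dim H(F_\infty)/K'.$$
Fix a finite set $S$ of places containing the infinite places, the ramified places, and the small places excluded in [MW16]. Let $S_0$ be its finite part. For $v\notin S$ we use the hyperspecial subgroups $K_v$ given by the pinnings.

Put $\mathfrak t_\infty=\bigoplus_{F\to\mathbb C}\mathrm{Lie}\,\hat T$. Give it the Hermitian norm coming from a Euclidean norm on $X_*(\hat T)\otimes\mathbb R$ invariant under $W$, $\theta$ and the Galois group. An irreducible representation of $G(\mathbb A)$ unramified outside $S$ has a *parameter*
$$x=(\nu,(c_v)_{v\notin S}),$$
made of its infinitesimal character and its Satake classes. A representation of $H(\mathbb A)$ also gives such a parameter, through ${}^LH\subset{}^LG$.

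For $f\in C_c^\infty(G(F_{S_0}))$ define
$$m_G(x,f)=\sum_{\pi}\operatorname{tr}\Big(R(f)R(\theta)\ \Big|\ L^2_{\rm cusp}(G(F)\backslash G(\mathbb A))[\pi]^{K_\infty K^S}\Big),$$
where $\pi$ runs over the $\theta$-stable representations with parameter $x$. We regard $f$ as a function on $G\theta$. Let $f^H\in C_c^\infty(H(F_{S_0}))$ be a transfer of it.

Next we define the counterpart on $H$. Let $N:T\to T_H=T/(1-\theta)T$ be the projection, and let $M_H$ be the maximal compact subgroup of $T_H(F_\infty)$. Let $X$ be the finite group of characters of $M_H$ which are trivial on $N(T(F_\infty)\cap K_\infty)$. By Lemma 5.1, there is a representation $\tau$ of $K'$ which contains the trivial representation and satisfies $\tau|_{M_H}=\bigoplus_{\chi\in X}\chi$. Put $[\sigma:\tau]=\dim\mathrm{Hom}_{K'}(\tau,\sigma_\infty)$ and
$$m_H(x,h)=\sum_\sigma m(\sigma)\,[\sigma:\tau]\operatorname{tr}\sigma_{S_0}(h),\qquad J(f)=\sum_{z\in Z_H(F)}\operatorname{tr}\tau(z^{-1})\,f^H(z).$$
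Here $\sigma$ runs over the cuspidal representations of $H(\mathbb A)$ with parameter $x$, and $m(\sigma)$ is the cuspidal multiplicity. Note that $\operatorname{tr}\tau(z^{-1})$ is $0$ or $|X|$.

**Definition 1.1.** Let $q\notin S$ be a place at which $G$ splits. A *wall system* at $q$ is a finite set $\Xi$ of triples $(\mu,Y,z)$, where $\mu$ is a non-trivial character of $\hat T_H$, $Y\in\bigoplus_{F\to\mathbb C}X^*(\hat T)\otimes\mathbb R$, and $z\in\mathbb C^\times$. A parameter $x$ is *$\Xi$-regular* if the following hold.

- **(R1)** The class $c_q$ meets $\hat T_H$. Moreover $\mu(t)e^{Y(\nu)}\ne z$ for all $(\mu,Y,z)\in\Xi$, all $t\in c_q\cap\hat T_H$, and all representatives $\nu\in\mathfrak t_\infty$.
- **(R2)** We have $\alpha(\nu)\notin\mathbb Z$ for every root $\alpha$ on every summand of $\mathfrak t_\infty$.

Let $\mathcal X_\Xi(\Lambda)$ be the set of $\Xi$-regular parameters with $\|\nu\|\le\Lambda$.

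**Theorem 1.2.** *There is a constant $\kappa>0$ with the following property. For every $f$ and $f^H$ there is a wall system $\Xi_0$ such that, for every wall system $\Xi\supset\Xi_0$,*
$$\sum_{x\in\mathcal X_\Xi(\Lambda)}\big|m_G(x,f)-\kappa\,m_H(x,f^H)\big|=O(\Lambda^{d-1}).$$

The proof is completed in §5.3. If $f^H$ is of positive type, the theorem shows that the twisted traces are non-negative up to a total error $O(\Lambda^{d-1})$.

Let $S'$ be a finite set of places disjoint from $S$. Let $\mu_{S'}$ be the spherical Plancherel probability measure of $H(F_{S'})$, pushed forward to the Satake classes of $G$. A set is Jordan measurable if its boundary has measure zero.

**Theorem 1.3.** *There is a constant $c>0$ such that, for $f$ and $\Xi$ as above and every Jordan measurable set $A$ of Satake classes at $S'$,*
$$\lim_{\Lambda\to\infty}\Lambda^{-d}\sum_{\substack{x\in\mathcal X_\Xi(\Lambda)\\ c_{S'}\in A}}m_G(x,f)=c\,J(f)\,\mu_{S'}(A).$$

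*Proof.* By Theorem 1.2, we may replace $m_G(x,f)$ by $\kappa\,m_H(x,f^H)$. By Proposition 6.1(1), we may then drop the regularity condition. Now apply Proposition 6.1(2). ∎

The case $S'=\emptyset$ is the twisted Weyl law.

**Remark 1.4.** The walls remove a set of density zero from the spectrum of $H$. We do not estimate the twisted trace of $G$ on the parameters which are not regular. For that, our method would need bounds for residual spectra such as those proved in [Mül23] for groups with property (L). Nor do we bound the number of $\theta$-stable forms whose twisted trace vanishes. The statements of the next two theorems involve no walls.

### 1.3. Existence of θ-stable cusp forms

**Theorem 1.5.** *Let $K=K_\infty\prod_{v<\infty}K_v$ be $\theta$-stable. Suppose that each $K_v$ with $v\in S_0$ is either sufficiently small or the hyperspecial subgroup given by the pinning. If $A$ is Jordan measurable and $\mu_{S'}(A)>0$, then for large $\Lambda$*
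$$\sum_\pi m(\pi)\dim\pi^K\gg\Lambda^d,$$
*where $\pi$ runs over the $\theta$-stable cuspidal representations with $\|\nu_\pi\|\le\Lambda$ and $c_{S'}(\pi)\in A$.*

*Proof.* Let $f$ be the idempotent of $\prod_{v\in S_0}K_v$. The sum dominates the absolute value of the sum in Theorem 1.3. By Lemma 5.2, we have $J(f)>0$. ∎

For example, the split group $E_6$ over $\mathbb Q$ has $\gg\Lambda^{28}$ linearly independent $\theta$-stable Maass cusp forms of level one with $\|\nu\|\le\Lambda$.

### 1.4. Cuspidal lifts

A *cuspidal lift* of $\sigma$ is a $\theta$-stable cuspidal representation of $G(\mathbb A)$ which is spherical at infinity, unramified outside $S$, and has the same parameter as $\sigma$.

**Theorem 1.6.** *Let $U\subset H(\mathbb A_f)$ be a compact open subgroup which is the standard hyperspecial subgroup outside $S$. In the sum*
$$\sum_{\sigma\ {\rm cuspidal},\ \|\nu_\sigma\|\le\Lambda}m(\sigma)\dim\sigma^{K'U}\asymp\Lambda^d,$$
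*the representations without a cuspidal lift contribute $o(\Lambda^d)$. If $G$ is unramified and $U$ is standard hyperspecial at all finite places, the same holds for everywhere unramified lifts.*

*Proof.* The order of the sum is given by Proposition 6.1(2). By Lemma 5.2(3), we can choose $f$ so that $f^H$ is the idempotent of a small open subgroup of $U_{S_0}$. Since $\tau$ contains the trivial representation,
$$m_H(x,f^H)\ge\sum_{\sigma\mapsto x}m(\sigma)\dim\sigma^{K'U}.$$
If $x$ has no cuspidal lift, then $m_G(x,f)=0$. So the regular parameters without a lift contribute $O(\Lambda^{d-1})$, by Theorem 1.2. The parameters which are not regular contribute $o(\Lambda^d)$, by Proposition 6.1(1). For the last assertion, choose $f$ by Lemma 5.2(1) instead. ∎

Theorem 1.6 applies, for instance, to level one Maass forms on $F_4$, and to quadratic base change for $E_8$. For triality, the weak lift of [GST26] has no exceptional set. In that case our contribution is the cuspidality and the asymptotic formula.

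# Part 1. Total variation of twisted traces

In this part, we show that the regular twisted cuspidal spectrum of $G$ agrees with the transfer of the stable spectrum of $H$, up to an error of total variation $O(\Lambda^{d-1})$.

## 2. Setup

### 2.1. Twisted spaces and auxiliary groups

Let $M$ be a standard Levi subgroup of $G$. Let $w$ be an $F$-rational Weyl element such that $w\theta$ permutes the simple roots of $M$ and fixes no non-zero vector of $\mathfrak a_M$. Put $\eta=n_w\theta$, where $n_w$ is the Tits lift. Then $\eta$ has finite order and preserves the pinning of $M$. Let $\mathcal M$ be the finite set of the twisted spaces $\tilde M=M\eta$ obtained in this way. It contains $\tilde G=G\theta$.

For an elliptic endoscopic datum of some $\tilde M\in\mathcal M$, choose unitary auxiliary data as in [MW16]. They give a central extension of the endoscopic group. Repeat this with a proper elliptic endoscopic datum of the new group, and so on. We call any group $R$ reached in this way, together with its chain of data, an *auxiliary group*.

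Such a group carries a central torus $C$ and a unitary character of $C(F)\backslash C(\mathbb A)$. All representations of $R$ are assumed to have this character on $C$. By ellipticity, the quasi-split group $R/C$ has anisotropic centre. Let $d(R)$ be the dimension of the symmetric space of $(R/C)(F_\infty)$. The group $H$ is the auxiliary group of the principal datum $(H,{}^LH,\theta)$ of $\tilde G$, with $C=1$.

### 2.2. Total variation

A *type* $\mathfrak k$ consists of a compact open subgroup of the finite adèlic group and a finite set of irreducible representations of a maximal compact subgroup at infinity. A representation is *of type $\mathfrak k$* if it has a non-zero vector fixed by the first and transforming under the second.

For an $\eta$-stable irreducible representation $\pi$ of $M$, let $\Theta_\pi$ be the character on $\tilde M$ of an extension to $M\rtimes\langle\eta\rangle$. It is unique up to a root of unity. On an auxiliary group, $\Theta_\pi$ is the usual character. For a formal sum $D=\sum a(\pi)\Theta_\pi$, set
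$$\|D\|_{\mathfrak k}=\sum_{\pi\text{ of type }\mathfrak k}|a(\pi)|.$$

### 2.3. The trace formula

Let $D_{\tilde M}$ be the twisted character of the discrete spectrum of $M(F)\backslash M(\mathbb A)^1$. The discrete part of the twisted trace formula is
$$I^{\tilde M}=b\,D_{\tilde M}+\sum_{\tilde L\subsetneq\tilde M}b_{\tilde L}\,E^{\tilde M}_{\tilde L}.\tag{2.1}$$
Here $\tilde L$ runs over $\mathcal M$, and the coefficients are constants with $b>0$. The term $E^{\tilde M}_{\tilde L}$ is the twisted character of the representation induced from the discrete spectrum of $L$. On it $\tilde M$ acts through $\tilde L$ and the unitary intertwining operator at $0$. We normalize $I^{\tilde G}$ so that $b=1$.

For an auxiliary group $R$, the discrete part $I^R$ is the character of the discrete spectrum, plus a combination of constituents of representations induced from the discrete spectra of proper Levi subgroups.

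The stabilization ([MW16, X.8.1]; see [Art03] and [Art13, §3.3] in the untwisted case) gives stable formal sums $S^R$ with
$$I^{\tilde M}=\sum_R\iota(\tilde M,R)\,\mathrm{Tr}\,S^R,\qquad I^R=S^R+\sum_{R'}\iota(R,R')\,\mathrm{Tr}\,S^{R'}.\tag{2.2}$$
The first sum is over elliptic data and the second over proper elliptic data. The constants $\iota$ are positive, and $\mathrm{Tr}$ is the transpose of the transfer of functions.

The precise meaning is as follows. Take a sufficiently large finite set $V$ of places, and keep only representations unramified outside $V$. Then finitely many data occur. The identities hold separately for each infinitesimal character and each family of Satake classes outside $V$, as identities of characters over $F_V$. For $\tilde G$ we may take $V=S$. Test functions are taken to be zero on the other components of the $K$-spaces.

### 2.4. Parameters

Let $R$ be an auxiliary group whose chain starts from $\tilde M=M\eta$. The automorphism $\eta$ acts on $\hat T$ by an element of $W\theta$. Put $\hat T'=(\hat T^\eta)^0$. Then $\hat T'$ is the kernel of $\hat T_R\to\hat C$, where $\hat T_R$ is a maximal torus of $\hat R$.

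The infinitesimal characters of representations of $R$ are represented in a fixed translate of $\bigoplus\mathrm{Lie}\,\hat T'$. They are sent to $\mathfrak t_\infty$ by a translation.

Let $q$ be a place at which $G$ and all groups in the chain are split and all data are unramified. The Satake parameters of $R$ at $q$ lie in a fixed coset $\hat T'b$. They are sent to $\hat T$ by
$$t'b\longmapsto t'a\qquad(t'\in\hat T'),\qquad\text{for a fixed }a\in\hat T^\eta.\tag{2.3}$$
To see this for the first step, choose a lift of Frobenius in the endoscopic datum which centralizes the endoscopic dual group. Its images in the two $L$-groups give $a$ and $b$. The element $a$ centralizes $\hat T'$ in $\hat M$, so it lies in $\hat T$. It commutes with the endoscopic element, so it is fixed by $\eta$. The later steps are translations between cosets of $\hat T'$, for the same reason.

We apply $\|\nu\|$ and $\Xi$-regularity to representations of $M$ and $R$ through these maps. For a formal sum $D$, let $D[\Lambda]$ be its $\Xi$-regular part with $\|\nu\|\le\Lambda$. The identities (2.1) and (2.2) remain true for these parts.

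## 3. Some lemmas

### 3.1. Transfer and induction

**Lemma 3.1.** *Fix one of the transfers in (2.2), a set $V$, and a type $\mathfrak k$ of the target which is hyperspecial outside $V$. There are a type $\mathfrak k'$ of the source, hyperspecial outside $V$, and a constant $C_0$ such that*
$$\|\mathrm{Tr}\,\Theta\|_{\mathfrak k}\le C_0\|\Theta\|_{\mathfrak k'}$$
*for every stable $\Theta$. If the constituents of $\Theta$ of type $\mathfrak k'$ have cuspidal supports in a fixed compact set at the finite places of $V$, then so do the constituents of $\mathrm{Tr}\,\Theta$ of type $\mathfrak k$.*

*Proof.* We use three local facts; see [Art96] and [MW16, Chapters IV and XI]. Let $R'$ be the source.

(a) The virtual characters of $R'(F_v)$ have a basis chosen among the characters $\mathrm{Ind}(e_\lambda)$. Here $e$ is an elliptic tempered character of a Levi subgroup, and $\lambda$ is a complex unramified twist. The twists of one $e$ form a *family*.

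(b) Orthogonal projection to the stable elliptic characters of each Levi subgroup defines a projection $p$ onto the stable virtual characters. Its transpose acts on the orbital integrals of Hecke functions and preserves stable orbital integrals.

(c) Transfer commutes with induction and unramified twisting, and vanishes for irrelevant Levi subgroups. It sends stable elliptic characters to finite combinations of elliptic characters. Hecke functions have transfers which are Hecke functions.

By (b), a stable sum $\Theta=\sum a(\sigma)\Theta_\sigma$ satisfies $\mathrm{Tr}\,\Theta=\sum a(\sigma)\mathrm{Tr}(p\Theta_\sigma)$. The map $\mathrm{Tr}\circ p$ is a tensor product over $V$. So it suffices to prove, at one place $v$, that $\|\mathrm{Tr}(p\Theta_\sigma)\|_{\mathfrak k}$ is bounded for irreducible $\sigma$ and vanishes unless $\sigma$ is of a fixed type.

Only finitely many families of the target have constituents of type $\mathfrak k$. Take pseudo-coefficients of their elliptic characters, transfer them, and apply the transpose of $p$. The resulting Hecke functions are non-zero on only finitely many families. Hence there is a finite set $\mathcal F$ of families of $R'$ outside which $\|\mathrm{Tr}\,p\,\mathrm{Ind}(e_\lambda)\|_{\mathfrak k}=0$.

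For a family in $\mathcal F$, (c) expresses $\mathrm{Tr}\,p\,\mathrm{Ind}(e_\lambda)$ as a fixed finite combination of induced characters twisted by $\lambda$. The $\mathfrak k$-parts of the underlying representations have dimensions independent of $\lambda$. So the norm is bounded on $\mathcal F$.

It remains to expand $\Theta_\sigma$ in the basis (a). Fix a cuspidal support if $v$ is finite, or an infinitesimal character if $v$ is infinite. The number of standard modules with this invariant is bounded in terms of $R'$ alone, and so are their lengths. Their multiplicity matrix is unitriangular, so its inverse is bounded. The further passage to the basis (a) is given by character tables of $R$-groups, and is bounded too.

If $v$ is finite, every member of the expansion has the same cuspidal support as $\sigma$. If $v$ is infinite, every standard module in it has lowest $K$-types at least as large as those of $\sigma$, in Vogan's norm [Vog81]. In both cases, $\mathcal F$ can occur only if $\sigma$ is of a fixed type. This proves the inequality.

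Finally, bounded cuspidal support means that $\mathrm{Re}\,\lambda$ is bounded. This gives the last assertion. ∎

**Lemma 3.2.** *For each type $\mathfrak k$ of $M$ there is a type $\mathfrak k_L$ of $L$ such that*
$$\|E_{\tilde L}^{\tilde M}[\Lambda]\|_{\mathfrak k}\ll\|D_{\tilde L}[\Lambda]\|_{\mathfrak k_L}.$$

*Proof.* Write $D_{\tilde L}=\sum a(\sigma)\Theta_\sigma$. The intertwining operator is the continuation of an integral which commutes with the $L(\mathbb A)$-endomorphisms of the discrete spectrum. Hence it acts trivially on the multiplicity space of $\sigma$.

It follows that $\sigma$ contributes $a(\sigma)$ times the twisted character of a unitary extension of $\mathrm{Ind}\,\sigma$. The norm of this character is at most the dimension of the $\mathfrak k$-part of $\mathrm{Ind}\,\sigma$. That dimension is zero unless $\sigma$ is of a fixed type $\mathfrak k_L$, and it is bounded by uniform admissibility. ∎

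### 3.2. Dimensions

**Lemma 3.3.** *Every auxiliary group $R$ other than $H$ satisfies $d(R)\le d-1$.*

*Proof.* Let $n(R)$ be the number of positive roots, and $r_v(R)$ the $F_v$-rank of $R/C$. Since $R$ is quasi-split, the Iwasawa decomposition gives
$$d(R)=\sum_{v\mid\infty}\big([F_v:\mathbb R]\,n(R)+r_v(R)\big).$$

First we show $r_v(R)\le r_v(H)$. Let $\varsigma$ generate $\mathrm{Gal}(\bar F_v/F_v)$. Then $r_v(R)$ is the dimension of a subspace of $X_*(\hat T)\otimes\mathbb R$ fixed by an element of $W\theta$ and by an element of $W\varsigma$. The dominant conjugate of a vector in this subspace is fixed by $\theta$ and $\varsigma$. So the subspace is covered by finitely many translates of $X_*(\hat T_H)^\varsigma\otimes\mathbb R$. This gives the inequality.

Next we show $n(R)<n(H)$. A proper untwisted endoscopic datum lowers the number of roots, so it suffices to treat the first step of a chain. Its dual group $\hat R'$ is the connected centralizer in $\hat M$ of an element $\tilde s\in\hat G\theta$ normalizing $\hat T$. Such an element is semisimple, so it is conjugate to $s\theta$ with $s\in\hat T$.

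For a root $\alpha$, let $N\alpha$ be the sum of its $\theta$-orbit. By (A) and [KS99, §1.3], the roots of $\mathrm{Cent}(s\theta)^0$ correspond to the orbits with $N\alpha(s)=1$. Thus $n(R)\le n(H)$.

Suppose equality holds. Since $\hat G$ is adjoint, the $N\alpha$ with $\alpha$ simple form a basis of $X^*(\hat T)^\theta$. Hence $s\in(1-\theta)\hat T$. So $\tilde s$ is conjugate to $\theta$, and $\hat R'$ is conjugate to $\hat H$. The group $\hat H$ contains a principal $\mathrm{SL}_2$ of $\hat G$, so it lies in no proper Levi subgroup. Therefore $M=G$. As $Z(\hat G)=1$, the datum is $(H,\hat G^\theta\rtimes W_F,\theta)$. ∎

### 3.3. Non-cuspidal representations lie on walls

For each $w\ne1$ in $W$, choose a non-trivial character $\mu_w$ of $\hat T_H$ of the form $t\mapsto\chi(w(t)t^{-1})$. This is possible because $\hat T_H$ contains the image of a regular cocharacter. From now on, all wall systems contain the triples $(\mu_w,0,1)$. Then an element $t$ satisfying (R1) has trivial stabilizer in $W$.

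The next lemma rests on the observation of [LV07] that the parameters of an Eisenstein series at different places are related.

**Lemma 3.4.** *Fix an auxiliary group $R$, a place $q$ as in §2.4, and a type $\mathfrak k$ which is hyperspecial at $q$. There is a wall system $\Xi$ for which no subquotient of type $\mathfrak k$ of a representation induced from a cuspidal representation of a proper Levi subgroup is $\Xi$-regular. The same holds for the residual representations of $G$ of a fixed type.*

*Proof.* Choose $\gamma\in F^\times$ which generates a positive power $\mathfrak q^k$ of the prime ideal of $q$.

Let $\rho$ be a cuspidal representation of a proper standard Levi subgroup $L$ of $R$. For each such $L$, fix a non-trivial $F$-cocharacter $\mu$ of $Z(L)\cap R_{\rm der}$. As a character of $\hat T_R$ it is non-trivial on $\hat T'$, because it is not central in $R$. Compose the central character of $\rho$ with $\mu$, and call the resulting Hecke character $\omega$.

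If $\mathrm{Ind}\,\rho$ is of type $\mathfrak k$, the restriction of $\omega$ to the maximal compact subgroup of $\mathbb A^\times$ lies in a finite set. Hence the equation $\omega(\gamma)=1$ reads
$$\mu(t_R)^k\,e^{Y(\nu_R)}\in Z,\qquad Y=\big(\log|j(\gamma)|\cdot\mu\big)_{j:F\to\mathbb C}.\tag{3.1}$$
Here $Z\subset\mathbb C^\times$ is a fixed finite set. The elements $t_R$ and $\nu_R$ represent the Satake class at $q$ and the infinitesimal character.

Suppose the representation satisfies (R1). Write $t_R=t'b$ as in (2.3). Then $t'a=u(t)$, where $u\in W$ and $t\in\hat T_H$ has trivial stabilizer. Both $u^{-1}\eta u$ and $\theta$ lie in $W\theta$ and fix $t$, so they are equal. Thus $\hat T'=u(\hat T_H)$, and $\mu^k\circ u$ is non-trivial on $\hat T_H$.

After the translations of §2.4, relation (3.1) says that $(\mu^k\circ u)(t)e^{Y'(\nu)}$ lies in a fixed finite set. Here $Y'$ is a fixed real extension to $\mathfrak t_\infty$ of the restriction of $Y$ to $\bigoplus\mathrm{Lie}\,\hat T'$. There are finitely many $L$ and $u$. Adding all the resulting triples to $\Xi$ proves the first assertion.

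Now let $\pi$ be a residual representation of $G$. By Langlands' criterion for square-integrability, its cuspidal support $(L,\rho)$ has a non-unitary central character on the split centre of $L$. Choose $\mu$ in a fixed basis of the cocharacters of that split centre so that $\omega$ is not unitary. Then (3.1) holds again. Suppose the Satake parameter at $q$ is $u(t)$ with $t\in\hat T_H$. Then $|\mu(u(t))|\neq1$, so $\mu\circ u$ is non-trivial on $\hat T_H$. We conclude as before. ∎

## 4. The total variation estimate

Let $D^{\rm cusp}_{\tilde G}$ be the twisted character of the cuspidal spectrum of $G$. Let $D^{\rm cusp}_R$ be the character of the cuspidal spectrum of $R$.

**Proposition 4.1.** *Let $\mathfrak k$ and $\mathfrak k_H$ be types of $G$ and $H$ which are hyperspecial outside $S$. There is a wall system $\Xi_0$ such that, for $\Xi\supset\Xi_0$,*
$$\big\|D^{\rm cusp}_{\tilde G}[\Lambda]-\iota(\tilde G,H)\,\mathrm{Tr}\,S^H[\Lambda]\big\|_{\mathfrak k}\ll\Lambda^{d-1},\qquad\big\|S^H[\Lambda]-D_H^{\rm cusp}[\Lambda]\big\|_{\mathfrak k_H}\ll\Lambda^{d-1}.$$
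*The constituents counted here have cuspidal supports at $S_0$ in a compact set independent of $\Lambda$.*

*Proof.* Apply (2.1), (2.2) and Lemmas 3.1 and 3.2 repeatedly, starting from $(\tilde G,\mathfrak k)$ and $(H,\mathfrak k_H)$. The process terminates, and produces finitely many groups, types and sets $V$. Choose $q$ outside all these sets and split for all these groups. Then choose $\Xi_0$ by Lemma 3.4 for all of them.

For these types we have $I^R[\Lambda]=D_R^{\rm cusp}[\Lambda]$ and $D_{\tilde G}[\Lambda]=D_{\tilde G}^{\rm cusp}[\Lambda]$. Donnelly's bound [Don82, Theorem 9.1] gives
$$\|D_R^{\rm cusp}[\Lambda]\|\ll\Lambda^{d(R)}.$$
That theorem concerns semisimple groups. To apply it, restrict to the product of the derived group and the connected centre. The arithmetic quotient of the centre is compact modulo $C$.

By the second identity in (2.2), Lemmas 3.1 and 3.3, and induction on the number of roots, we get
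$$\|S^R[\Lambda]\|\ll\Lambda^{d-1}\qquad(R\ne H).\tag{4.1}$$
The same identity for $R=H$ now gives the second estimate.

Let $\tilde M\ne\tilde G$. By the first identity in (2.2) and by (4.1), we have $\|I^{\tilde M}[\Lambda]\|\ll\Lambda^{d-1}$. By (2.1), Lemma 3.2 and induction on $\dim M$, it follows that
$$\|D_{\tilde M}[\Lambda]\|\ll\Lambda^{d-1}.$$
Hence $\|E^{\tilde G}_{\tilde M}[\Lambda]\|_{\mathfrak k}\ll\Lambda^{d-1}$. Inserting this and (4.1) into (2.1) and (2.2) for $\tilde G$ gives the first estimate.

Every term arises from unitary representations by finitely many transfers. So the last assertion follows from Lemma 3.1. ∎

# Part 2. Transfer to the principal endoscopic group

In this part, we evaluate the local transfers to $H$ and prove Theorem 1.2.

## 5. Local computations

For the principal datum, the Whittaker-normalized transfer factor is $1$ on matching pairs, apart from the usual positive discriminant factors [KS99, §§4 and 5.3]. Indeed, the endoscopic element is $\theta$, the $L$-embedding is the canonical one, and by (A) every restricted root comes from $H$. The remaining normalizing constants are positive.

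### 5.1. The archimedean case

**Lemma 5.1.** *The representation $\tau$ of §1.2 exists. Let $\sigma_\infty$ be an irreducible representation of $H(F_\infty)$ satisfying (R2). Then $\Theta_{\sigma_\infty}$ is stable. The trace of $\theta$ on the $K_\infty$-fixed part of $\mathrm{Tr}\,\Theta_{\sigma_\infty}$ equals $\kappa_\infty[\sigma_\infty:\tau]$, for a constant $\kappa_\infty>0$.*

*Proof.* The characters in $X$ are trivial on the identity component of $M_H$, and $X$ is stable under the real Weyl group. For a quasi-split group, the sum of a Weyl orbit of such characters is the restriction of a fine $K'$-type [Vog81, Theorem 4.3.16]. Take one such $K'$-type for each orbit, choosing the trivial one for the trivial character. Their sum is $\tau$.

Under (R2), no root is integral. So the Langlands data of $\sigma_\infty$ have no imaginary root, and its standard module is irreducible [SV80]. Thus $\sigma_\infty$ is a full principal series $I_H(\chi)$ induced from the Borel subgroup. Its character is stable.

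Transfer commutes with induction, and on the torus it is pull-back by $N$. Hence $\mathrm{Tr}\,\Theta_{\sigma_\infty}$ is a fixed positive multiple of the twisted character of $I_G(\chi\circ N)$, with the natural action of $\theta$ on functions. The trace of $\theta$ on its $K_\infty$-fixed vectors is $1$ if $\chi|_{M_H}\in X$, and $0$ otherwise. By Frobenius reciprocity, this number is $[I_H(\chi):\tau]$. ∎

### 5.2. The non-archimedean case

**Lemma 5.2.** *Let $v$ be a finite place.*

1. *If $G$ is unramified at $v$, the unit of the spherical Hecke algebra transfers to a positive multiple of the unit.*
2. *If $K_v$ is $\theta$-stable and sufficiently small, a transfer $h$ of $1_{K_v}$ satisfies $h(1)>0$ and $h(z)=0$ for central $z\ne1$.*
3. *Every function on $H(F_v)$ supported sufficiently near $1$ is a transfer.*

*Proof.* Part (1) is the twisted fundamental lemma, which holds in every residue characteristic [LMW15], [LW15].

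The group $G^\theta$ is connected, since $G$ is simply connected. We use Harish-Chandra descent at $\theta$. It identifies the stable twisted orbital integrals of $f$ near $\theta$ with the stable orbital integrals near $0$ of a function $\varphi$ on $\mathrm{Lie}\,G^\theta(F_v)$. The value $\varphi(0)$ is a positive multiple of the twisted orbital integral of $f$ at $\theta$. Conversely, every $\varphi$ supported in a small invariant neighbourhood of $0$ comes from an $f$ whose other twisted orbital integrals vanish.

The groups $G^\theta$ and $H$ are related by non-standard endoscopy. By [Wal08, §1.8] and [Ngô10], their Lie algebras have the same spaces of normalized stable orbital integrals. After cutting off by a small neighbourhood of $0$ in the common space of invariants, this proves (3).

For (2), no element near a central $z\neq1$ is a norm of an element of $K_v\theta$. So the stable orbital integrals of $h$ vanish near $z$, and $h(z)=0$. Near $1$, compare the germ expansions of $h\circ\exp$ and $\varphi$ along an elliptic regular ray. Homogeneity separates the germ of the zero orbit from the others. That germ is non-zero with sign $(-1)^r$, where $r$ is the $F_v$-rank [Rog81]. The two groups have the same $F_v$-rank. Hence $h(1)$ is a positive multiple of $\varphi(0)$, which is positive. ∎

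### 5.3. Proof of Theorem 1.2

Choose $\mathfrak k$ and $\mathfrak k_H$ large enough for $f$, $f^H$ and $\tau$. Take $\Xi_0$ from Proposition 4.1.

Define linear forms on formal sums by
$$\ell_G(\Theta_\pi)=\operatorname{tr}\big(\pi(f)\pi(\theta)\mid\pi^{K_\infty K^S}\big),\qquad\ell_H(\Theta_\sigma)=[\sigma:\tau]\operatorname{tr}\sigma_{S_0}(f^H),$$
where $\sigma$ is unramified outside $S$. They vanish outside the types $\mathfrak k$ and $\mathfrak k_H$. They are bounded on representations whose cuspidal supports at $S_0$ lie in a compact set.

Let $x$ be regular, and let $S^H_x$ be the part of $S^H$ with parameter $x$. Write $S^H_x=\sum\Theta_{\sigma_\infty}\otimes\Theta'_{\sigma_\infty}$. By Lemma 5.1, the characters $\Theta_{\sigma_\infty}$ are stable. They are linearly independent, so each $\Theta'_{\sigma_\infty}$ is stable too. Lemma 5.1 then gives
$$\ell_G(\mathrm{Tr}\,S^H_x)=\kappa_\infty\,\ell_H(S^H_x).$$
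Now apply $\ell_G$ and $\ell_H$ to the $x$-parts of the two differences in Proposition 4.1, and sum the absolute values over $x$. This proves the theorem with $\kappa=\iota(\tilde G,H)\kappa_\infty$. ∎

# Part 3. Density theorem for $H$

In this part, we prove the untwisted result used in §1. The method is that of Lindenstrauss and Venkatesh [LV07]. We include a proof because we need quasi-split groups, $K'$-types, Hecke operators and walls at the same time.

## 6. Distribution of cusp forms on $H$

**Proposition 6.1.** *Let $\tau$ be any finite-dimensional representation of $K'$. In the sums below, $\sigma$ runs over the cuspidal representations of $H(\mathbb A)$ unramified outside $S$ with $\|\nu_\sigma\|\le\Lambda$.*

1. *For every wall system $\Xi$ and every $U$ as in Theorem 1.6,*
$$\sum_{\sigma\text{ not }\Xi\text{-regular}}m(\sigma)[\sigma:\tau]\dim\sigma_f^U=o(\Lambda^d).$$
2. *There is $c_H>0$ such that, for $h\in C_c^\infty(H(F_{S_0}))$ and Jordan measurable $A$,*
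$$\Lambda^{-d}\sum_{c_{S'}(\sigma)\in A}m(\sigma)[\sigma:\tau]\operatorname{tr}\sigma_{S_0}(h)\longrightarrow c_H\,\mu_{S'}(A)\sum_{z\in Z_H(F)}\operatorname{tr}\tau(z^{-1})h(z).$$

*Proof.* Shrink $U$ at $S_0$ so that it is neat and $h$ is bi-invariant under it. Put $[H]=H(F)\backslash H(\mathbb A)$ and
$$\mathcal L=\mathrm{Hom}_{K'}(\tau,L^2([H])^U).$$
On unitary representations which share a $K'$-type with $\tau$, the real part of $\nu$ is bounded. Give $H(F_\infty)/K'$ the invariant metric defined by our norm. Let $\Delta\ge0$ be minus the Casimir operator plus a constant. It acts by $\|\nu\|^2+O(1)$.

Let $\mathcal E$ be the algebra of Weyl-invariant finite linear combinations of the functions $e^{Y(\nu)}$ with $Y$ real. It acts on $\mathcal L$ by bounded operators and is closed under adjoints. Let $g$ be a real even Schwartz function with compactly supported Fourier transform, and put $g_\Lambda=g(\sqrt\Delta/\Lambda)$.

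*Step 1: local traces.* Let $a\in\mathcal E$. The operator $a(\nu)g_\Lambda^2$ is convolution with a smooth $\mathrm{End}(\tau)$-valued function $k_\Lambda$. Its support lies in a compact set independent of $\Lambda\ge1$. This follows from finite propagation speed and Arthur's multiplier theorem [Art83].

Write the operator as $g_\Lambda a(\nu)g_\Lambda$, and use the standard bounds for the kernel of $g_\Lambda$ on the symmetric space. We get
$$\|k_\Lambda\|_\infty\ll\Lambda^d,\qquad\|\nabla k_\Lambda\|_\infty\ll\Lambda^{d+1},\qquad\|k_\Lambda\|_2^2\ll\Lambda^d.$$

We claim that $k_\Lambda(y)=o(\Lambda^d)$ for $y\notin K'$. Otherwise $|k_\Lambda(y)|\ge\epsilon\Lambda^d$ for arbitrarily large $\Lambda$. Then $|k_\Lambda|\ge\epsilon\Lambda^d/2$ on a tube of radius $\gg1/\Lambda$ around the orbit $K'yK'/K'$. This orbit has positive dimension, so the tube has volume $\gg\Lambda^{1-d}$. Hence $\|k_\Lambda\|_2^2\gg\Lambda^{d+1}$, a contradiction.

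Let $\Omega\subset[H]$ be compact and $K'U$-invariant. Let $\phi$ be a bi-$U$-invariant Hecke function on $H(\mathbb A_f)$. Only finitely many elements of $H(F)$ contribute to the automorphic kernel on $\Omega$. A non-central element has a fixed set of measure zero in the symmetric space. So dominated convergence gives
$$\operatorname{tr}\big(1_\Omega R(\phi)a(\nu)g_\Lambda^2\big)=\mathrm{vol}(\Omega)\sum_{z\in Z_H(F)}\phi(z)\operatorname{tr}k_\Lambda(z)+o(\Lambda^d).\tag{6.1}$$
For $a=1$, the local Weyl law gives, with the usual Weyl constant $c_0$,
$$\Lambda^{-d}\operatorname{tr}k_\Lambda(z)\longrightarrow c_0\operatorname{tr}\tau(z^{-1})\int_0^\infty g(r)^2\,\mathrm d(r^d).\tag{6.2}$$

*Step 2: the walls have local density zero.* Enlarge $\Xi$ by Lemma 3.4, applied to $H$. By Langlands' spectral decomposition, no representation in the orthogonal complement of the cusp forms in $\mathcal L$ is then regular. Let $n_0$ bound all $|\mathrm{Re}\,\alpha(\nu)|$. Put
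$$Q(t,\nu)=\prod_{(\mu,Y,z)\in\Xi}\ \prod_{w,u}\big(\mu(wt)e^{Y(u\nu)}-z\big)\cdot\prod_\alpha\prod_{|n|\le n_0}\big(e^{\alpha(\nu)}-e^n\big),$$
where $w\in W^\theta$, $u\in\prod_{F\to\mathbb C}W$ and $n\in\mathbb Z$. This function belongs to the tensor product of $\mathcal E$ and the spherical Hecke algebra of $H(F_q)$.

Two elements of $\hat T_H$ with trivial stabilizers which are $W$-conjugate are $W^\theta$-conjugate. It follows that $Q$ vanishes on every representation which is not regular. Let $\Pi_0$ be the projection onto $\ker Q$, and put $\Pi=1-\Pi_0$. Then the image of $\Pi$ is cuspidal and regular.

We next show that $Q$ is rarely small. Use the product of two Plancherel measures: the spherical one at $q$, and that of $H(F_\infty)$ weighted by $[\sigma:\tau]$. We claim that the set where $\|\nu\|\le\Lambda$ and $|Q|\le\epsilon$ has measure at most
$$\delta(\epsilon)\Lambda^d+O(\Lambda^{d-1}),\qquad\text{where }\delta(\epsilon)\to0\text{ as }\epsilon\to0.\tag{6.3}$$

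By Harish-Chandra's Plancherel formula, the series not induced from the Borel subgroup contribute $O(\Lambda^{d-1})$. The others are parametrized by finitely many translates of $i\mathfrak a^*$, with density $O(\Lambda^{d-\dim\mathfrak a})$. The measure at $q$ has bounded density on the compact torus. If $|Q|$ is small, then one of its factors is small. For a factor of the first kind, fix $\nu$ and use $\mu\neq1$. For a factor of the second kind, use that no root vanishes on $\mathfrak a^*$, because $H$ is quasi-split. This proves (6.3).

Scale $Q$ so that $B=Q^*Q\le1$. Then $\Pi_0\le(1-B)^j$ for every $j$. Apply (6.1) to $(1-B)^j$. By neatness only $z=1$ contributes, and its term is a Plancherel integral. Letting $j\to\infty$ and using (6.3), we obtain
$$\operatorname{tr}(1_\Omega\Pi_0g_\Lambda^2)=o(\Lambda^d).\tag{6.4}$$

*Step 3: no mass escapes.* Let $P_\Lambda$ be the projection onto $\Delta\le\Lambda^2$, and $\Pi_c$ the projection onto the cusp forms. By (6.4) and the local Weyl law,
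$$\Lambda^{-d}\operatorname{tr}(1_\Omega\Pi P_\Lambda)\longrightarrow c_0\dim\tau\cdot\mathrm{vol}(\Omega).$$
Donnelly's theorem [Don82, Theorem 9.1] states that
$$\limsup\Lambda^{-d}\operatorname{tr}(\Pi_cP_\Lambda)\le c_0\dim\tau\cdot\mathrm{vol}([H]).$$
Since $\Pi\le\Pi_c$ and $\Omega$ is arbitrary, we get
$$\operatorname{tr}((\Pi_c-\Pi)P_\Lambda)=o(\Lambda^d),\qquad\limsup\Lambda^{-d}\operatorname{tr}(1_{[H]\setminus\Omega}\Pi P_\Lambda)\ll\mathrm{vol}([H]\setminus\Omega).\tag{6.5}$$
The first estimate proves (1).

*Step 4: equidistribution.* By dyadic summation, (6.5) also holds with $g_\Lambda^2$ in place of $P_\Lambda$. Take $\phi=h\otimes h'$, where $h'$ is spherical at $S'$ and is the unit elsewhere. The bounded operator $R(\phi)$ commutes with $\Pi$, $\Pi_c$ and $g_\Lambda$. Hence (6.4) and (6.5) give
$$\operatorname{tr}(R(\phi)\Pi_cg_\Lambda^2)=\operatorname{tr}(1_\Omega R(\phi)g_\Lambda^2)+O\big(\mathrm{vol}([H]\setminus\Omega)\Lambda^d\big)+o(\Lambda^d).$$
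For central $z$ we have $h'(z)=h'(1)$, and this is the Plancherel integral of the Satake transform of $h'$. Apply (6.1) and (6.2), and let $\Omega$ exhaust $[H]$. This proves the smoothed form of (2), with $c_H=c_0\,\mathrm{vol}([H])$.

The functions $g^2$ span a dense subspace of the even Schwartz functions. The Satake transforms are dense in the continuous functions on the compact space of unitary unramified parameters at $S'$. So the normalized measures in the variables $(\sqrt\Delta/\Lambda,c_{S'})$ converge vaguely.

For general $h$, their total variations are bounded by a fixed multiple of the positive measures attached to the idempotent of $U$. The limit of the latter gives no mass to the boundary of $[0,1]\times A$. We may therefore integrate the characteristic function of this set. Since $\sqrt\Delta=\|\nu\|+O(1)$, assertion (2) follows. ∎
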